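\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Lop}{\mathrm{L}}
\newcommand{\Top}{\mathrm{T}}
\newcommand{\Tr}{\mathsf{T}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\HL}{\mathcal{H}_{\Lop}}
\newcommand{\Vs}{\mathcal{V}}
\newcommand{\Es}{\mathcal{E}}
\newcommand{\Os}{\mathcal{O}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\bphi}{\boldsymbol{\phi}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}:}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

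\begin{document}

\title{Variational Splines and\\ Non-Gaussian Generalized Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Unser recently proved that the minimum-mean-square-error (MMSE) estimator of a generalized
Gaussian process from finitely many noisy linear measurements is a generalized spline. We remove
the Gaussian hypothesis and determine how much of this theorem remains. For a process driven by
any L\'evy white noise of finite variance, we give an explicit formula for the MMSE estimator,
which reduces to the spline in the Gaussian case. We compute the dimension of the space that the
estimates span, and we identify all the noises and measurement designs for which the estimates are
splines. We then prove a converse for arbitrary white noises. One regularizer, convex or not and
with freely tuned weights, yields the MMSE estimator at two noise levels if and only if the
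noise-free measurements are Gaussian. In finite dimensions, this answers for every prior a
question that Liu had settled for compactly supported priors. The proof rests on a Liouville
theorem for convex functions whose log-Laplace and Legendre transforms differ by a constant.
\end{abstract}

\tableofcontents

\section{Introduction}
A signal can be recovered from noisy data by minimizing a regularized cost or by averaging over a
posterior distribution. The two approaches are easiest to compare in finite dimensions. Let $Z$ be
a random vector in $\R^M$ with law $\mu$, and let $Y=Z+\sigma N$, where $N$ is an independent
standard Gaussian vector. The minimum-mean-square-error (MMSE) estimator is
$\hat z_\sigma(y)=\E\{Z\,|\,Y=y\}$, while a variational estimator solves
\begin{align}
\label{Eq:Intro}
\min_{z\in\R^M}\big(\|y-z\|^2+\lambda R(z)\big).
\end{align}
If $\mu=\mathcal N(0,\Gamma)$, the two agree for $R(z)=\langle\Gamma^{-1}z,z\rangle$ and
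$\lambda=\sigma^2$. A single regularizer then serves at all noise levels: $R$ describes the signal
and $\lambda$ accounts for the noise.

Kimeldorf and Wahba \cite{KW70,KW71} carried this identity over to splines and Gaussian processes.
Unser \cite[Theorem~5.3]{Unser} has now established it for generalized functions, for continuous
linear measurements, and for any admissible operator $\Lop$, including those with a null space.
His theorem concerns the solution $G$ of $\Lop G=W$ under boundary conditions, where $W$ is a
\emph{Gaussian} white noise. It states that the MMSE estimator of $G$ is the smoothing spline with
regularizer $\|\Lop g\|_{L_2}^2$ that satisfies the same boundary conditions.

The same equation, driven by a L\'evy white noise, is the standard model of sparse signals
\cite{UT14}. The covariance of $G$ is unchanged, so the spline is still the best linear estimator.
It is natural to ask what the MMSE estimator has become, and whether it is still a spline. Amini
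et al.\ \cite{AKBU13} studied its computation from point samples for ordinary differential
operators. For first-order operators and symmetric noises, the cases in which the MMSE
interpolator is linear were found in \cite{ATWU13}. These results belong to the tradition of
characterizing laws by the linearity of regression \cite{KLR73,AVR12}.

One may also hope to restore the correspondence by changing the regularizer. Gribonval \cite{Gri11}
showed that, for every $\mu$ and every \emph{fixed} $\sigma$, the estimator $\hat z_\sigma$ solves
\eqref{Eq:Intro} for a suitable $R$; see also \cite{GM13,GN20,DL21}. That regularizer depends on
$\sigma$, although learned regularizers have been reused across noise levels with little loss in
experiments \cite{NBU18}. Liu \cite{Liu} asked whether one regularizer can be exact at two noise
levels, with $\lambda=\sigma^2$, and proved that it cannot if $\mu$ has compact support and is not
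a point mass. For a general prior, Liu showed that $\mu$ is Gaussian if one regularizer works on a
set of variances with a positive accumulation point. The first argument uses an extreme point of
the support, and the second passes to a differential identity. Neither applies to a prior of
unbounded support at two fixed noise levels, and this is the case that non-Gaussian L\'evy noises
produce.

We answer both questions. The results are as follows.
\begin{enumerate}
\item \emph{A representer theorem for L\'evy-driven processes} (Theorem~\ref{Th:Rep}). For every
L\'evy white noise of finite variance, the MMSE estimate $\hat g$ lies in the native space of
$\Lop$ and satisfies $\Lop\hat g=F_y(h_1,\dots,h_M)$. Here, the $h_m$ are the whitened measurement
functionals and $F_y$ is an explicit function on $\R^M$. In the Gaussian case, $F_y$ is linear and
we recover \cite[Theorem~5.3]{Unser}.
\item \emph{The exact range of spline optimality} (Theorem~\ref{Th:Dim} and
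Corollary~\ref{Cor:Spline}). For a non-Gaussian noise, the dimension of the span of the estimates
is the number of nonzero values taken by $(h_1,\dots,h_M)$, counted up to sign if the noise is
symmetric. This identifies all the designs for which the estimates are splines. For any other
design, almost no estimate is a spline.
\item \emph{A Liouville theorem} (Theorem~\ref{Th:Liouville}). Let $U$ be a convex function on
$\R^M$ with a bounded, positive-definite Hessian. If the log-Laplace transform of $\ee^{-U}$ and
the Legendre transform of $U$ differ by a constant, then $U$ is quadratic. This is the main
technical step.
\item \emph{Two noise levels force Gaussianity} (Theorem~\ref{Th:Two}). If $\hat z_\sigma$ solves
\eqref{Eq:Intro} at two values of $\sigma$ with the same $R$, then $\mu$ is Gaussian. This holds
in every dimension, with no assumption on $\mu$, on the regularity of $R$, or on the two weights
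$\lambda>0$. It contains both of the characterizations of \cite{Liu} quoted above. By
\cite{Gri11}, two levels cannot be reduced to one.
\item \emph{The sharp form of the spline--MMSE equivalence} (Theorem~\ref{Th:Main}). Among all the
processes whitened by $\Lop$, Unser's theorem holds for the Gaussian one only, even if the spline
energy is replaced by an arbitrary regularizer. For a L\'evy-driven process, any single nontrivial
design detects the failure.
\end{enumerate}

Section~\ref{Sec:Prelim} fixes the setting. Section~\ref{Sec:Levy} treats L\'evy-driven processes.
The Liouville theorem is proved in Section~\ref{Sec:Liouville} and applied to estimation in
Section~\ref{Sec:Converse}. Appendix~\ref{App:Frac} specializes the results to fractional splines.

\section{Preliminaries}
\label{Sec:Prelim}

\subsection{Native Spaces and Generalized Splines}
We work in the setting of \cite[Section~2]{Unser}. Thus, $(\Sp,\Sp')$ is a nuclear Gelfand pair,
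$\Lop:\Sp\to L_2$ is an admissible operator, and $\bphi$ is a family of boundary functionals
biorthogonal to a basis of its null space. We realize the pivot space as $L_2=L_2(\mathbb X,\dd x)$
for a $\sigma$-finite measure $\dd x$, such as the Lebesgue measure on $\R^d$ or a counting
measure. Only the following facts from that construction are needed.
\begin{itemize}
\item The native space $\HL\subset\Sp'$ is a Hilbert space whose dual $\HL'$ contains $\Sp$.
\item The operator $\Lop$ maps $\mathcal H_{\Lop,\bphi}=\{g\in\HL:\bphi(g)=0\}$ unitarily onto
$L_2$. We denote its inverse by $\Top=\Lop^{-1}_{\bphi}$.
\item The adjoint $\Top^*:\HL'\to L_2$ is onto, and $\Top^*(\Sp)$ is dense in $L_2$.
\end{itemize}

A \emph{design} is a family $\bnu=(\nu_1,\dots,\nu_M)$ in $\HL'$. We attach to it
\[
h_m=\Top^*\nu_m\in L_2,\qquad \bh=(h_1,\dots,h_M):\mathbb X\to\R^M,\qquad
\Vs=\operatorname{span}\{h_m\},
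\]
and the Gram matrix $\Gamma=[\langle h_m,h_n\rangle]$. We call the elements of $\Top(\Vs)$ the
\emph{splines} of the design. For $\lambda>0$, the constrained smoothing spline of \cite{Unser} is
\begin{align}
\label{Eq:Spline}
\tilde g_\lambda(y)=\arg\min_{g\in\mathcal H_{\Lop,\bphi}}
\big(\|y-\bnu(g)\|^2+\lambda\|\Lop g\|^2_{L_2}\big)=\sum_{m=1}^M a_m\Top h_m,
\end{align}
with $a=(\Gamma+\lambda I)^{-1}y$. For $y$ in the range of $\Gamma$, the spline interpolant
$\tilde g_0(y)$ is the unique spline with $\bnu(g)=y$. It minimizes $\|\Lop g\|_{L_2}$ over
$\mathcal H_{\Lop,\bphi}$ under this constraint.

\subsection{White Noises and MMSE Estimates}
A \emph{white noise} is a linear map $W$ from $L_2$ to zero-mean random variables such that
$\E\{W(f)^2\}=\|f\|_{L_2}^2$. The \emph{process whitened by $\Lop$} and driven by $W$ is
\[
G(\varphi)=W(\Top^*\varphi),\qquad\varphi\in\HL'.
\]
Its covariance operator is $\Top\Top^*$, and every zero-mean generalized process with this
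covariance is of this form. A Gaussian $W$ gives the process of \cite{Unser}.

A \emph{L\'evy white noise} is a white noise such that
\begin{align}
\label{Eq:Levy}
\E\{\ee^{\ii W(f)}\}=\exp\int_{\mathbb X}\psi(f(x))\,\dd x,\qquad
\psi(t)=\int_\R\frac{\ee^{\ii at}-1-\ii at}{a^2}\,\kappa(\dd a),
\end{align}
where $\kappa$ is a probability measure on $\R$. Here and below, difference quotients are extended
by continuity at $a=0$. This is Kolmogorov's form of the L\'evy--Khintchine formula, and it covers
all L\'evy noises of zero mean and unit variance \cite{RR89,UT14}. The Gaussian noise corresponds
to $\kappa=\delta_0$. Moreover,
\begin{align}
\label{Eq:OneGauss}
\text{if $W(f)$ is Gaussian for one $f\neq0$, then $\kappa=\delta_0$.}
\end{align}
Indeed, the second derivative of $t\mapsto\int\psi(tf)\,\dd x$ is then constant, which gives
$\iint f(x)^2\big(1-\cos(atf(x))\big)\kappa(\dd a)\,\dd x=0$ for all $t$. Taking $t=1$ and
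$t=\sqrt2$ shows that $af(x)=0$ almost everywhere.

The data are $Y=Z+\sigma N$, where $Z=\bnu(G)=(W(h_1),\dots,W(h_M))$, $\sigma>0$, and $N$ is a
standard Gaussian vector independent of $W$. Let $\gamma_\sigma$ be the density of $\sigma N$, and
let $p_\sigma(y)=\E\{\gamma_\sigma(y-Z)\}>0$ be that of $Y$. We always use the continuous version
\[
\E\{W(f)\,|\,y\}=\frac{\E\{W(f)\gamma_\sigma(y-Z)\}}{p_\sigma(y)}
\]
of the conditional expectation. By the Cauchy--Schwarz inequality, this is a bounded linear
functional of $f\in L_2$, so it equals $\langle w_\sigma(y),f\rangle$ for a unique
$w_\sigma(y)\in L_2$. The \emph{MMSE estimate}
\begin{align}
\label{Eq:MMSE}
\hat g_\sigma(y)=\Top w_\sigma(y)\in\mathcal H_{\Lop,\bphi}
\end{align}
then satisfies $\langle\hat g_\sigma(y),\varphi\rangle=\E\{G(\varphi)\,|\,y\}$ for all
$\varphi\in\HL'$. Hence, it belongs to the native space for every white noise and every $y$.

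\subsection{Two Classical Results}
The first result is the mean parametrization of exponential families
\cite[Theorem~9.2]{BN78}, \cite[Theorem~3.6]{Bro86}. The second is the variance inequality of
\cite[Theorem~4.1]{BL76}, applied to linear functions. We write $\preceq$ and $\prec$ for the
order on symmetric matrices.

\begin{theorem}[Mean parametrization]
\label{Th:Mean}
Let $\pi$ be a positive measure on $\R^M$ that is not carried by an affine hyperplane, and suppose
that $K(\theta)=\log\int\ee^{\langle\theta,\zeta\rangle}\pi(\dd\zeta)$ is finite on $\R^M$. Then,
$K$ is real-analytic, $\nabla^2K\succ0$, and $\nabla K$ is a diffeomorphism from $\R^M$ onto the
interior of the convex hull of the support of $\pi$. Its inverse is the gradient of the Legendre
transform $K^*(z)=\sup_\theta(\langle\theta,z\rangle-K(\theta))$.
\end{theorem}

\begin{theorem}[Brascamp--Lieb]
\label{Th:BL}
Let $\Theta$ be a random vector with density proportional to $\ee^{-U}$, where $U\in C^2(\R^M)$
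and $\nabla^2U\succ0$. Then, $\operatorname{Cov}(\Theta)\preceq\E\{(\nabla^2U(\Theta))^{-1}\}$.
\end{theorem}

\section{MMSE Estimation of L\'evy-Driven Processes}
\label{Sec:Levy}
Throughout this section, $W$ is the L\'evy white noise \eqref{Eq:Levy} and $\bnu$ is an arbitrary
design.

\subsection{The Representer Theorem}
The posterior mean of the whole process turns out to be determined by the $M$-dimensional density
of the data. The formula below is a nonlocal version of Tweedie's formula \cite{Efr11}. We derive
it by differentiating the characteristic functional, a technique used in \cite{ATWU13}. Its jump
part can also be viewed as an instance of Mecke's formula \cite{LP17}.

\begin{theorem}[MMSE representer theorem]
\label{Th:Rep}
For every $\sigma>0$ and $y\in\R^M$, the MMSE estimate is $\hat g_\sigma(y)=\Top\{F_y\circ\bh\}$,
where
\begin{align}
\label{Eq:F}
F_y(u)=\frac1{p_\sigma(y)}\int_\R\frac{p_\sigma(y-au)-p_\sigma(y)}{a}\,\kappa(\dd a),
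\qquad u\in\R^M.
\end{align}
If $W$ is Gaussian, then $\hat g_\sigma(y)=\tilde g_\lambda(y)$ with $\lambda=\sigma^2$.
\end{theorem}

\begin{proof}
\step{Fourier identity} Let
\[
\chi(t)=-\ii\psi'(t)=\int_\R\frac{\ee^{\ii at}-1}{a}\,\kappa(\dd a),
\]
so that $|\chi(t)|\le|t|$ and $\chi'(t)=\ii\int\ee^{\ii at}\kappa(\dd a)$. Let
$\Phi(\xi)=\E\{\ee^{\ii\langle\xi,Z\rangle}\}$, which has no zeros by \eqref{Eq:Levy}. We apply
\eqref{Eq:Levy} to $\langle\xi,\bh\rangle+\tau f$ and differentiate at $\tau=0$, which the bound
on $\chi$ permits. This gives
\begin{align}
\label{Eq:Fourier}
\E\{W(f)\ee^{\ii\langle\xi,Z\rangle}\}
=\Phi(\xi)\int_{\mathbb X}f(x)\,\chi(\langle\xi,\bh(x)\rangle)\,\dd x .
\end{align}

\step{Inversion} We multiply \eqref{Eq:Fourier} by
$(2\pi)^{-M}\ee^{-\ii\langle\xi,y\rangle-\sigma^2\|\xi\|^2/2}$ and integrate over $\xi$. The
left-hand side becomes $\E\{W(f)\gamma_\sigma(y-Z)\}$. On the right-hand side, the triple integral
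in $(\xi,x,a)$ is dominated by $\|\xi\|\ee^{-\sigma^2\|\xi\|^2/2}|f(x)|\,\|\bh(x)\|$, so we may
integrate over $\xi$ first. Since
\[
(2\pi)^{-M}\int_{\R^M}\ee^{-\ii\langle\xi,y\rangle-\sigma^2\|\xi\|^2/2}\,\Phi(\xi)\,
\ee^{\ii a\langle\xi,u\rangle}\,\dd\xi=p_\sigma(y-au),
\]
the result is $p_\sigma(y)\int f\cdot(F_y\circ\bh)\,\dd x$. The function $F_y\circ\bh$ is in $L_2$
because $|F_y(u)|\le\|u\|\sup\|\nabla p_\sigma\|/p_\sigma(y)$. Hence, $w_\sigma(y)=F_y\circ\bh$.

\step{Gaussian case} For $\kappa=\delta_0$, the law of $Y$ is $\mathcal N(0,\Gamma+\sigma^2I)$ and
$F_y(u)=-\langle u,\nabla\log p_\sigma(y)\rangle=\langle u,(\Gamma+\sigma^2I)^{-1}y\rangle$. This
is \eqref{Eq:Spline}.
\end{proof}

\subsection{The Span of the Estimates}
In the Gaussian case, all the estimates lie in one space of dimension at most $M$. We now compute
the corresponding dimension for the other noises. Let $\Es$ be the closed span of
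$\{w_\sigma(y):y\in\R^M\}$ in $L_2$. A function $f$ is orthogonal to $\Es$ exactly when
$\E\{W(f)\gamma_\sigma(y-Z)\}=0$ for all $y$. By \eqref{Eq:Fourier} and the uniqueness of Fourier
transforms,
\begin{align}
\label{Eq:Perp}
f\perp\Es\iff\int f\,\chi(\langle\xi,\bh\rangle)\,\dd x=0\ \text{ for all }\xi
\iff\E\{W(f)\,|\,Z\}=0 .
\end{align}
Therefore, $\Es$ is the closed span of the real and imaginary parts of the functions
$\chi(\langle\xi,\bh\rangle)$, and it does not depend on $\sigma$. It contains $\Vs$, because
$\chi(t\langle\xi,\bh\rangle)/t\to\ii\langle\xi,\bh\rangle$ in $L_2$ as $t\to0$.

Let $A$ be the set of nonzero essential values of $\bh$, that is, of the points $u\ne0$ whose
neighborhoods all have a preimage of positive measure. We define $n(\bh)\in\{0,1,\dots,\infty\}$
as the number of elements of $A$, where $u$ and $-u$ are identified if $\kappa$ is symmetric.

\begin{lemma}[Independence of ridge functions]
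\label{Le:Ridge}
Let $\kappa\ne\delta_0$, and let $u_1,\dots,u_k\in\R^M$ be distinct and nonzero. If $\kappa$ is
symmetric, suppose also that $u_i\ne-u_j$ for all $i,j$. Then, the functions
$\xi\mapsto\chi(\langle\xi,u_j\rangle)$ are linearly independent over $\mathbb C$.
\end{lemma}

\begin{proof}
Suppose that $\sum_jc_j\chi(\langle\xi,u_j\rangle)=0$ for all $\xi$. It suffices to show that
$c_1=0$. Differentiation along $u_1$ and Fourier uniqueness give
$\sum_jc_j\langle u_1,u_j\rangle\kappa_j=0$, where $\kappa_j$ is the image of $\kappa$ under
$a\mapsto au_j$. Let $J$ be the set of indices such that $u_j=s_ju_1$ for some $s_j\in\R$. For
$\tau\in\R$ and $\epsilon\in\{0,1\}$, we integrate the function that equals
$|b|^{\ii\tau}(\operatorname{sgn}b)^\epsilon$ at $bu_1$, $b\neq0$, and vanishes elsewhere. This
yields
\[
Q_\epsilon(\tau)\sum_{j\in J}c_js_j(\operatorname{sgn}s_j)^\epsilon|s_j|^{\ii\tau}=0,\qquad
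Q_\epsilon(\tau)=\int_{\R\setminus\{0\}}|a|^{\ii\tau}(\operatorname{sgn}a)^\epsilon\kappa(\dd a).
\]
The functions $Q_\epsilon$ are continuous and $Q_0(0)>0$. By Fourier uniqueness in the variable
$\log|a|$, the function $Q_1$ vanishes identically only if $\kappa$ is symmetric. The exponentials
$\tau\mapsto r^{\ii\tau}$, $r>0$, are linearly independent on every interval, so we may isolate
the terms with $|s_j|=1$. Let $c_-$ be the coefficient of $-u_1$, with $c_-=0$ if this vector is
absent. The case $\epsilon=0$ gives $c_1=c_-$. If $\kappa$ is symmetric, then $c_-=0$ by
hypothesis. Otherwise, the case $\epsilon=1$ gives $c_1=-c_-$. Either way, $c_1=0$.
\end{proof}

\begin{theorem}[Dimension of the span]
\label{Th:Dim}
If $W$ is Gaussian, then $\Es=\Vs$. Otherwise, $\dim\Es=n(\bh)$. Moreover, if $\mathcal U\subset L_2$
is a subspace with $\dim\mathcal U<\dim\Es$ and $\dim\mathcal U<\infty$, then
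$\{y:w_\sigma(y)\in\mathcal U\}$ has Lebesgue measure zero for every $\sigma>0$.
\end{theorem}

\begin{proof}
\step{Dimension} In the Gaussian case, $\chi(t)=\ii t$ and the claim follows from \eqref{Eq:Perp}.
Let $\kappa\neq\delta_0$. Since $\overline{\chi(t)}=\chi(-t)$, the dimension of $\Es$ is that of
the complex span of the functions $\chi(\langle\xi,\bh\rangle)$. A continuous function $F$ with
$F(0)=0$ satisfies $F\circ\bh=0$ almost everywhere if and only if it vanishes on $A$. Hence,
$\dim\Es$ is the rank of the kernel $(\xi,u)\mapsto\chi(\langle\xi,u\rangle)$ on $\R^M\times A$.
Row rank and column rank agree, so this is also the dimension of the span of the functions
$\xi\mapsto\chi(\langle\xi,u\rangle)$, $u\in A$. By Lemma~\ref{Le:Ridge}, and because $\chi$ is
odd when $\kappa$ is symmetric, that dimension is $n(\bh)$.

\step{Null set} Choose a nonzero $f\in\Es$ orthogonal to $\mathcal U$. The function
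$y\mapsto p_\sigma(y)\langle w_\sigma(y),f\rangle=\E\{W(f)\gamma_\sigma(y-Z)\}$ is real-analytic,
being the convolution of a Gaussian with a finite signed measure. It is not identically zero,
since $f\in\Es$. Its zero set is therefore null, and it contains the set in question.
\end{proof}

\subsection{When the Estimates Are Splines}
\begin{definition}[Block design]
\label{Def:Block}
A design is a \emph{block design} for $W$ if $\Vs$ is spanned by functions with pairwise disjoint
supports and with values in $\{0,1\}$. If $\kappa$ is symmetric, values in $\{0,1,-1\}$ are allowed.
\end{definition}

In other words, a block design measures the integrals of the noise over disjoint sets, up to a
linear recombination and, in the symmetric case, up to signs.

\begin{corollary}[Range of spline optimality]
\label{Cor:Spline}
The following statements are equivalent.
\begin{enumerate}
\item[(a)] The noise $W$ is Gaussian, or $\bnu$ is a block design.
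\item[(b)] The estimate $\hat g_\sigma(y)$ is a spline for all $\sigma>0$ and $y\in\R^M$.
\item[(c)] For some $\sigma>0$, the estimate $\hat g_\sigma(y)$ is a spline for all $y$ in a set
of positive Lebesgue measure.
\item[(d)] The spline interpolant is the MMSE interpolator: for every $\varphi\in\HL'$,
$\E\{G(\varphi)\,|\,Z\}=\langle\tilde g_0(Z),\varphi\rangle$ almost surely.
\end{enumerate}
\end{corollary}

\begin{proof}
We show that each statement is equivalent to $\Es=\Vs$. For (b) and (c), this follows from
$\Vs\subset\Es$ and the last claim of Theorem~\ref{Th:Dim}.

For (a), we may assume that $\kappa\neq\delta_0$. Let $r=\dim\Vs$, so that $n(\bh)=\dim\Es\ge r$.
If $n(\bh)=r$, then $\bh=\sum_{j=1}^ru_je_j$ with $u_j\in\R^M$ and with functions $e_j$ as in
Definition~\ref{Def:Block}. Thus, $\Vs\subset\operatorname{span}\{e_j\}$, with equality by
dimension. Conversely, a block design has such a representation, which gives $n(\bh)\le r$.

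For (d), let $\Pi$ be the orthogonal projector of $L_2$ onto $\Vs$, and write
$\Pi\Top^*\varphi=\sum_mb_mh_m$. Since $\Lop\tilde g_0(Z)\in\Vs$, we have that
$\langle\tilde g_0(Z),\varphi\rangle=\sum_mb_mZ_m=W(\Pi\Top^*\varphi)$. As $\Top^*$ is onto,
(d) says that $\E\{W(f)\,|\,Z\}=0$ for all $f\perp\Vs$. By \eqref{Eq:Perp}, this means that
$\Es\subset\Vs$.
\end{proof}

Statement (d) extends the interpolation result of \cite[Section~5.2]{Unser} to its largest possible
range within the L\'evy noises of finite variance. The restriction on the variance matters, since
stable noises give further linear interpolators \cite{ATWU13}.

\section{A Liouville Theorem for the Laplace Transform}
\label{Sec:Liouville}
The converse results depend on a rigidity property of convex functions. For $U\in C^2(\R^M)$, we
denote the Hessian by $H=\nabla^2U$ and the Bregman divergence by
\[
B(\theta,x)=U(\theta)-U(x)-\langle\nabla U(x),\theta-x\rangle .
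\]

\begin{theorem}[Laplace--Legendre rigidity]
\label{Th:Liouville}
Let $U\in C^2(\R^M)$ satisfy $0\prec H(x)\preceq\Lambda I$ for all $x$. If there is a finite
constant $C$ such that
\begin{align}
\label{Eq:Balanced}
\int_{\R^M}\ee^{-B(\theta,x)}\,\dd\theta=C\qquad\text{for all }x\in\R^M,
\end{align}
then $U$ is a quadratic polynomial.
\end{theorem}

With $s=\nabla U(x)$, Condition \eqref{Eq:Balanced} reads
$\log\int\ee^{\langle s,\theta\rangle-U(\theta)}\dd\theta=U^*(s)+\log C$. Laplace's approximation
of the integral in \eqref{Eq:Balanced} is $(2\pi)^{M/2}(\det H(x))^{-1/2}$. The theorem is thus a
nonlocal analogue of the J\"orgens--Calabi--Pogorelov theorem on the equation $\det H=1$
\cite{Pog72}. As in the regularity theory of concave elliptic equations \cite{CC95}, we use the
fact that second derivatives are subsolutions. Here, this makes the Hessian a submartingale along
a Markov chain. We show that its limit is deterministic by rescaling $\nabla U$ at infinity.

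\begin{proof}
Let $P_x$ be the probability measure $C^{-1}\ee^{-B(\theta,x)}\dd\theta$, and let $\E_x$ denote
integration over $\theta$ against it.

\step{Step 1: uniform tails} The convex set $\{\theta:B(\theta,x)\le1\}$ has volume at most $\ee C$
and contains the ball of center $x$ and radius $\sqrt{2/\Lambda}$. If it contains a point at
distance $\rho$ from $x$, then it contains a cone of height $\rho$ over an equatorial section of
that ball. Hence, $\rho<\rho_0$ for some $\rho_0$ that depends only on $M$, $\Lambda$, and $C$. By
convexity,
\begin{align}
\label{Eq:Tail}
B(\theta,x)\ge\|\theta-x\|/\rho_0-1\qquad\text{for all }\theta,x .
\end{align}
Each moment of $\theta-x$ under $P_x$ is therefore bounded uniformly in $x$. Together with
$H\preceq\Lambda I$, the bound \eqref{Eq:Tail} justifies the differentiations and integrations by
parts of the next step.

\step{Step 2: moment identities} We have that $\nabla_xB=-H(x)(\theta-x)$. Differentiating
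\eqref{Eq:Balanced} in $x$ gives the first identity below, and differentiating that identity
gives the second:
\begin{align}
\label{Eq:Moments}
\E_x\{\theta-x\}=0,\qquad\E_x\{(\theta-x)(\theta-x)^\Tr\}=H(x)^{-1}.
\end{align}
By Step 1, $H^{-1}\preceq\Lambda'I$ for some constant $\Lambda'$. Next, let
$q=\nabla_\theta B=\nabla U(\theta)-\nabla U(x)$. Integration by parts gives $\E_x\{q\}=0$,
$\E_x\{q(\theta-x)^\Tr\}=I$, and $\E_x\{qq^\Tr\}=\E_x\{H(\theta)\}$. The remainder
$e(\theta,x)=q-H(x)(\theta-x)$ therefore satisfies
\begin{align}
\label{Eq:CR}
\E_x\{e\}=0,\qquad\E_x\{ee^\Tr\}=\E_x\{H(\theta)\}-H(x).
\end{align}
From \eqref{Eq:CR}, and from Theorem~\ref{Th:BL} with \eqref{Eq:Moments}, we obtain
\begin{align}
\label{Eq:Sub}
H(x)\preceq\E_x\{H(\theta)\},\qquad H(x)^{-1}\preceq\E_x\{H(\theta)^{-1}\}.
\end{align}

\step{Step 3: the Markov chain} Fix $x_0\in\R^M$. Let $(X_n)$ be the Markov chain with $X_0=x_0$
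and transition kernel $P_x$, and let $(\mathcal F_n)$ be its filtration. Set $H_n=H(X_n)$,
$d_n=X_{n+1}-X_n$, and $e_n=e(X_{n+1},X_n)$. Both $(d_n)$ and $(e_n)$ are martingale differences.
By \eqref{Eq:Sub}, $\langle H_nv,v\rangle$ and $\langle H_n^{-1}v,v\rangle$ are bounded
submartingales for every $v\in\R^M$. By polarization, $H_n$ converges almost surely and in mean
square to a random matrix $H_\infty$. It satisfies $I/\Lambda'\preceq H_\infty\preceq\Lambda I$ and
\begin{align}
\label{Eq:Limit}
H(x_0)\preceq\E\{H_\infty\},\qquad H(x_0)^{-1}\preceq\E\{H_\infty^{-1}\}.
\end{align}
Taking traces in \eqref{Eq:CR} and telescoping gives $\sum_n\E\|e_n\|^2\le M\Lambda$.

\step{Step 4: linearization along the chain} We claim that
\begin{align}
\label{Eq:Lin}
n^{-1/2}\,\E\|\nabla U(X_n)-H_\infty X_n\|\to0 .
\end{align}
Since $\nabla U(X_{k+1})-\nabla U(X_k)=H_kd_k+e_k$, we have for $n>\ell$ that
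\begin{align*}
\nabla U(X_n)-H_\infty X_n={}&\big(\nabla U(X_\ell)-H_\infty X_\ell\big)+\sum_{k=\ell}^{n-1}e_k\\
&+\sum_{k=\ell}^{n-1}(H_k-H_\ell)d_k+(H_\ell-H_\infty)(X_n-X_\ell).
\end{align*}
Let $\varepsilon_\ell^2=\sup_{\ell\le k\le\infty}\E\|H_k-H_\ell\|_{\mathrm F}^2$, with the
Frobenius norm, so that $\varepsilon_\ell\to0$. The first term is integrable and does not depend
on $n$. By the orthogonality of martingale differences, the two sums have root mean squares at
most $\sqrt{M\Lambda}$ and $\varepsilon_\ell\sqrt{\Lambda'n}$, respectively. By the
Cauchy--Schwarz inequality, the last term has mean norm at most
$\varepsilon_\ell\sqrt{M\Lambda'n}$. The upper limit in \eqref{Eq:Lin} is thus at most
$(1+\sqrt M)\sqrt{\Lambda'}\,\varepsilon_\ell$, and we let $\ell\to\infty$.

\step{Step 5: a central limit theorem} We claim that
\begin{align}
\label{Eq:CLT}
\big(H_\infty,\,n^{-1/2}X_n\big)\to\big(H_\infty,\,H_\infty^{-1/2}N\big)\quad\text{in law},
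\end{align}
where $N$ is a standard Gaussian vector independent of $H_\infty$. This is a case of the stable
martingale central limit theorem \cite[Chapter~3]{HH80}, and we include the usual argument. Fix
$t\in\R^M$. For $0\le k\le n$, let
\[
S_{n,k}=\exp\Big(\frac{\ii\langle t,X_k-x_0\rangle}{\sqrt n}
+\frac1{2n}\sum_{j<k}\langle H_j^{-1}t,t\rangle\Big),
\]
which is bounded in modulus by $\ee^{\Lambda'\|t\|^2/2}$. By \eqref{Eq:Moments} and the uniform
bound on third moments, $\E\{S_{n,k+1}\,|\,\mathcal F_k\}=S_{n,k}+O(n^{-3/2})$, with a
deterministic constant that is independent of $k$. If $\Xi$ is bounded and
$\mathcal F_\ell$-measurable, it follows that
$\E\{\Xi S_{n,n}\}=\E\{\Xi S_{n,\ell}\}+O(n^{-1/2})\to\E\{\Xi\}$. By approximation in mean, this
convergence extends to every bounded measurable function $\Xi$ of the whole chain. We take
$\Xi=b(H_\infty)\exp(-\frac12\langle H_\infty^{-1}t,t\rangle)$ with $b$ bounded and continuous.
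Since $\frac1n\sum_{j<n}H_j^{-1}\to H_\infty^{-1}$ almost surely, we get
\[
\E\big\{b(H_\infty)\,\ee^{\ii\langle t,X_n\rangle/\sqrt n}\big\}\to
\E\big\{b(H_\infty)\,\ee^{-\frac12\langle H_\infty^{-1}t,t\rangle}\big\}.
\]
L\'evy's continuity theorem now gives \eqref{Eq:CLT}.

\step{Step 6: the limit is deterministic} The maps $\Psi_n(z)=n^{-1/2}\nabla U(\sqrt n\,z)$ are
$\Lambda$-Lipschitz, and $\Psi_n(0)\to0$. Along a subsequence, they converge locally uniformly to
a continuous map $\Psi$. This subsequence and $\Psi$ are deterministic and do not depend on $x_0$.
The vectors $\zeta_n=n^{-1/2}X_n$ are tight, and $\Psi_n(\zeta_n)-H_\infty\zeta_n\to0$ in
probability by \eqref{Eq:Lin}. Hence, $\Psi(\zeta_n)-H_\infty\zeta_n\to0$ in probability along the
subsequence. By \eqref{Eq:CLT} and the continuous mapping theorem,
\[
\Psi(\zeta)=H_\infty\zeta\quad\text{almost surely, where }\zeta=H_\infty^{-1/2}N .
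\]
Conditionally on $H_\infty$, the vector $\zeta$ has a positive density on $\R^M$. Since $\Psi$ is
continuous, it follows that, almost surely, $\Psi(z)=H_\infty z$ for all $z$. Therefore, $\Psi$ is
linear, and its matrix $H_*$ satisfies $H_\infty=H_*$ almost surely, for every starting point
$x_0$. The inequalities \eqref{Eq:Limit} become $H(x_0)\preceq H_*$ and
$H(x_0)^{-1}\preceq H_*^{-1}$. The second one is equivalent to $H(x_0)\succeq H_*$, so that
$H(x_0)=H_*$ for all $x_0$.
\end{proof}

\section{Variational Estimators as MMSE Estimators}
\label{Sec:Converse}
We now allow arbitrary priors and arbitrary regularizers. A function with values in
$(-\infty,+\infty]$ is called \emph{proper} if it is finite somewhere.

\subsection{Estimation of Random Vectors}
For any probability measure $\mu$ on $\R^M$, with or without moments, the posterior mean is
\[
\hat z_\sigma(y)=\frac{\int\zeta\,\gamma_\sigma(y-\zeta)\,\mu(\dd\zeta)}
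{\int\gamma_\sigma(y-\zeta)\,\mu(\dd\zeta)} .
\]

\begin{theorem}[Two noise levels]
\label{Th:Two}
Let $\mu$ be a probability measure on $\R^M$, let $0<\sigma_1<\sigma_2$, and let
$\lambda_1,\lambda_2>0$. Suppose that a proper function $R$ satisfies
\begin{align}
\label{Eq:Two}
\hat z_{\sigma_i}(y)\in\arg\min_{z\in\R^M}\big(\|y-z\|^2+\lambda_iR(z)\big)
\qquad\text{for all }y\in\R^M,\ i=1,2.
\end{align}
Then, $\mu$ is Gaussian, possibly degenerate. Unless $\mu$ is a point mass,
$\lambda_1/\sigma_1^2=\lambda_2/\sigma_2^2$.
\end{theorem}

The first two steps of the proof use known ideas. The functions $R_i$ below are the regularizers
of \cite{Gri11}, and their uniqueness is a case of \cite{GN20}. The bounds \eqref{Eq:Sandwich} and
the use of a support point of maximal norm appear in \cite{Liu} for compactly supported priors. We
give all the arguments in the generality that we need.

\begin{proof}
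We may restrict $y$ and $z$ to the affine hull of the support of $\mu$, which preserves
\eqref{Eq:Two}. If that hull is a point, there is nothing to prove. We therefore assume that it is
$\R^M$, and we let $\Os$ be the interior of the convex hull of the support. Set
$\beta_i=\sigma_i^{-2}$, $\delta=\beta_1-\beta_2>0$, and
\[
K_i(\theta)=\log\int\ee^{\langle\theta,\zeta\rangle-\beta_i\|\zeta\|^2/2}\mu(\dd\zeta),\qquad
J_i=K_i^*,\qquad R_i(z)=J_i(z)-\tfrac{\beta_i}2\|z\|^2 .
\]
Completing the square gives $K_i(\theta)\le\|\theta\|^2/(2\beta_i)$. By Theorem~\ref{Th:Mean},
$\nabla K_i:\R^M\to\Os$ is a diffeomorphism with inverse $\nabla J_i$. Moreover,
$\hat z_{\sigma_i}(y)=\nabla K_i(\beta_iy)$.

\step{Step 1: identification of the regularizer} A point $z\in\Os$ is the minimizer in
\eqref{Eq:Two} for $y=\nabla J_i(z)/\beta_i=z+\nabla R_i(z)/\beta_i$. In particular, $R$ is finite
on $\Os$. Comparison with $z'\in\Os$ gives
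\[
\lambda_i\big(R(z')-R(z)\big)\ge\tfrac2{\beta_i}\langle\nabla R_i(z),z'-z\rangle-\|z'-z\|^2 .
\]
Exchanging $z$ and $z'$ gives an upper bound. Since $\nabla R_i$ is continuous, the two bounds
show that $R$ is differentiable on $\Os$, with $\lambda_i\beta_i\nabla R=2\nabla R_i$. Hence, for
some constant $c$,
\begin{align}
\label{Eq:Affine}
R_1=rR_2+c\quad\text{on }\Os,\qquad r=\frac{\lambda_1\beta_1}{\lambda_2\beta_2}.
\end{align}

\step{Step 2: comparison of $R_1$ and $R_2$} Fix $z\in\Os$ and let $\eta=\nabla J_2(z)$. Let
$\zeta$ have the law
$\ee^{\langle\eta,\zeta\rangle-\beta_2\|\zeta\|^2/2-K_2(\eta)}\mu(\dd\zeta)$. Its mean is $z$, and
we set $v(z)=\E\|\zeta-z\|^2=\operatorname{tr}\nabla^2K_2(\eta)$. For every $\theta$,
\[
K_1(\theta)-K_2(\eta)=\log\E\big\{\ee^{\langle\theta-\eta,\zeta\rangle-\delta\|\zeta\|^2/2}\big\}.
\]
By Jensen's inequality, the right-hand side is at least
$\langle\theta-\eta,z\rangle-\frac\delta2(\|z\|^2+v(z))$. For $\theta=\eta+\delta z$, it equals
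$\frac\delta2\|z\|^2+\log\E\{\ee^{-\delta\|\zeta-z\|^2/2}\}\le\frac\delta2\|z\|^2$. We insert these
two bounds in $J_1(z)=\sup_\theta(\langle\theta,z\rangle-K_1(\theta))$ and use
$J_2(z)=\langle\eta,z\rangle-K_2(\eta)$ to obtain
\begin{align}
\label{Eq:Sandwich}
0\le R_1(z)-R_2(z)\le\tfrac\delta2\,v(z).
\end{align}

\step{Step 3: the weights are proportional to the variances} Suppose that $r\ne1$. By
\eqref{Eq:Affine} and \eqref{Eq:Sandwich}, there are constants $c_1,C_1$ such that
\begin{align}
\label{Eq:Rv}
|R_2(z)-c_1|\le C_1v(z)\qquad\text{on }\Os .
\end{align}
We derive a contradiction in each of two cases.

First, let the support of $\mu$ be unbounded. The choice $\theta=\beta_2z$ in the supremum that
defines $J_2$ gives $R_2(z)\ge-\log\int\ee^{-\beta_2\|z-\zeta\|^2/2}\mu(\dd\zeta)$, which tends to
$+\infty$ with $\|z\|$. By \eqref{Eq:Rv}, the set $\{z\in\Os:v(z)\le2M/\beta_2\}$ then lies in a
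centered ball of some radius $\varrho$. For $\eta\in\R^M$, let $u$ maximize
$K_2(\eta+u)-\|u\|^2/\beta_2$. Such a $u$ exists by the quadratic bound on $K_2$. At the maximum,
$\nabla^2K_2(\eta+u)\preceq(2/\beta_2)I$, so that $z=\nabla K_2(\eta+u)$ satisfies
$\|z\|\le\varrho$. By maximality, convexity, and the quadratic bound,
\[
K_2(\eta)\le K_2(\eta+u)-\frac{\|u\|^2}{\beta_2}
\le K_2(u)+\langle z,\eta\rangle-\frac{\|u\|^2}{\beta_2}\le\varrho\|\eta\| .
\]
A log-Laplace transform with this growth comes from a measure carried by the ball of radius
$\varrho$, which is a contradiction.

Second, let the support be bounded, and let $b$ be one of its points of maximal norm. Then,
$b\in\partial\Os$ and $v(z)\le\|b\|^2-\|z\|^2\le2\|b\|\,\|z-b\|$ on $\Os$. By \eqref{Eq:Rv},
$|J_2(z)-c_2|\le C_2\|z-b\|$ on $\Os$ for some constants $c_2,C_2$. Choose a closed ball in $\Os$
of center $z_0$ and radius $\rho$, and let $z_s=b+s(z_0-b)$ for $0<s\le1$. The ball of center
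$z_s$ and radius $s\rho$ lies in $\Os$, and the oscillation of $J_2$ on it is $O(s)$. Since $J_2$
is convex, $\nabla J_2(z_s)$ remains bounded as $s\to0$. Any limit point $\theta$ satisfies
$\nabla K_2(\theta)=b\notin\Os$, which is again a contradiction.

Thus, $r=1$, which is the claim about the weights, and \eqref{Eq:Affine} becomes
\begin{align}
\label{Eq:J}
J_1(z)=J_2(z)+\tfrac\delta2\|z\|^2+c\qquad\text{on }\Os .
\end{align}

\step{Step 4: reduction to the Liouville theorem} Let
$U(\theta)=\|\theta\|^2/(2\delta)-K_1(\theta)$, and let $B$ be its Bregman divergence. Fix
$x\in\R^M$, and set $z=\nabla K_1(x)$ and $\eta=\nabla J_2(z)$. By \eqref{Eq:J}, $x=\eta+\delta z$
and $\nabla^2K_1(x)=(\nabla^2J_2(z)+\delta I)^{-1}$. Therefore,
$0\prec\nabla^2U(x)\preceq I/\delta$. The identities $K_1(x)=\langle x,z\rangle-J_1(z)$ and
$K_2(\eta)=\langle\eta,z\rangle-J_2(z)$ give
\[
K_1(x)-\frac{\|x-\eta\|^2}{2\delta}=K_2(\eta)-c .
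\]
The function $\theta\mapsto K_1(\theta)-\|\theta-\eta\|^2/(2\delta)$ differs from $-U$ by an affine
function, and its gradient at $x$ is $z-(x-\eta)/\delta=0$. Consequently,
\[
K_1(\theta)-\frac{\|\theta-\eta\|^2}{2\delta}=K_2(\eta)-c-B(\theta,x)\qquad\text{for all }\theta .
\]
On the other hand, the definition of $K_1$, Tonelli's theorem, and a Gaussian integral give
\[
\int_{\R^M}\ee^{K_1(\theta)-\|\theta-\eta\|^2/(2\delta)}\,\dd\theta
=(2\pi\delta)^{M/2}\,\ee^{K_2(\eta)} .
\]
It follows that $\int\ee^{-B(\theta,x)}\dd\theta=(2\pi\delta)^{M/2}\ee^c$ for every $x$.

\step{Step 5: conclusion} By Theorem~\ref{Th:Liouville}, $U$ is quadratic, and so is $K_1$. By the
uniqueness of Laplace transforms, $\ee^{-\beta_1\|\zeta\|^2/2}\mu(\dd\zeta)$ is a multiple of a
nondegenerate Gaussian measure. The probability measure $\mu$ thus has a density that is the
exponential of a quadratic polynomial, so it is Gaussian.
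\end{proof}

\begin{remark}[Local agreement suffices]
The theorem remains true if \eqref{Eq:Two} is required only for $y$ in open sets $\mathcal Y_i$
such that $\hat z_{\sigma_1}(\mathcal Y_1)$ meets $\hat z_{\sigma_2}(\mathcal Y_2)$. After
projecting onto the affine hull, Step 1 gives $\nabla R_1=r\nabla R_2$ on a nonempty open subset
of $\Os$. Real-analyticity extends this identity to $\Os$, and $R$ is not used again.
\end{remark}

\subsection{Estimation of Generalized Processes}
We return to the process $G$ whitened by $\Lop$ and to its MMSE estimate \eqref{Eq:MMSE}.

\begin{definition}[Variational design]
A design $\bnu$ is \emph{variational} for $G$ if there are a proper function $R$ on $\HL$, two
noise levels $0<\sigma_1<\sigma_2$, and weights $\lambda_1,\lambda_2>0$ such that
\begin{align}
\label{Eq:Var}
\hat g_{\sigma_i}(y)\in\arg\min_{g\in\HL}\big(\|y-\bnu(g)\|^2+\lambda_iR(g)\big)
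\qquad\text{for all }y\in\R^M,\ i=1,2.
\end{align}
\end{definition}

This requirement is deliberately weak. The regularizer may depend on the prior, on the design, and
on the pair of noise levels. It need not be convex or lower semicontinuous, and the minimizer need
not be unique. The definition includes total-variation and $L_p$ penalties, and any constraint on
$g$.

\begin{theorem}[Sharp spline--MMSE equivalence]
\label{Th:Main}
Let $G$ be whitened by the admissible operator $\Lop$ and driven by an arbitrary white noise $W$.
\begin{enumerate}
\item A design $\bnu$ is variational if and only if the vector $\bnu(G)$ is Gaussian.
\item The following statements are equivalent.
\begin{enumerate}
\item[(a)] The noise $W$ is Gaussian.
\item[(b)] For every design and every $\sigma>0$, $\hat g_\sigma=\tilde g_{\sigma^2}$.
\item[(c)] Every design that consists of a single measurement $\nu\in\Sp$ is variational.
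\end{enumerate}
\item Suppose that $W$ is a L\'evy white noise, and fix one design with $\bh\ne0$. Then, (a) is
also equivalent to each of the following statements.
\begin{enumerate}
\item[(d)] For this design, $\hat g_\sigma=\tilde g_\lambda$ for some $\sigma>0$ and $\lambda>0$.
\item[(e)] This design is variational.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mu$ be the law of $Z=\bnu(G)$, and observe that $\bnu(\hat g_\sigma(y))=\hat z_\sigma(y)$.

\step{Item 1} Assume \eqref{Eq:Var}, and let $\bar R(z)=\inf\{R(g):g\in\HL,\ \bnu(g)=z\}$, with
$\inf\emptyset=+\infty$. The minimum in \eqref{Eq:Var} is finite. It is a lower bound for
$\|y-z\|^2+\lambda_i\bar R(z)$ over all $z$, and this bound is attained at
$z=\hat z_{\sigma_i}(y)$. Hence, $\bar R$ is proper and satisfies \eqref{Eq:Two}, so that $\mu$ is
Gaussian by Theorem~\ref{Th:Two}.

Conversely, let $\mu=\mathcal N(0,\Gamma)$. Set $\bar R(z)=\langle\Gamma^+z,z\rangle$ on the range
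of $\Gamma$ and $\bar R=+\infty$ elsewhere, where $\Gamma^+$ is the pseudoinverse. Then,
$\hat z_\sigma(y)=\Gamma(\Gamma+\sigma^2I)^{-1}y$ minimizes $\|y-z\|^2+\sigma^2\bar R(z)$. Thus,
\eqref{Eq:Var} holds with $R=\bar R\circ\bnu$ and $\lambda_i=\sigma_i^2$.

\step{Item 2} The implication (a)$\Rightarrow$(b) is the Gaussian case of Theorem~\ref{Th:Rep}.
For (b)$\Rightarrow$(c), take $R(g)=\|\Lop g\|_{L_2}^2$ if $\bphi(g)=0$ and $R(g)=+\infty$
otherwise. If (c) holds, then $W(\Top^*\nu)$ is Gaussian for all $\nu\in\Sp$ by Item 1. The set
$\Top^*(\Sp)$ is dense in $L_2$, and mean-square limits of Gaussian variables are Gaussian. Every
$W(f)$ is therefore Gaussian, and linearity gives (a).

\step{Item 3} Statement (a) implies (d) by Item 2 and (e) by Item 1. If (e) holds, then $Z$ is
Gaussian by Item 1. If (d) holds, then $\hat z_\sigma$ is linear. Tweedie's formula
$\hat z_\sigma(y)=y+\sigma^2\nabla\log p_\sigma(y)$ then shows that $Y$ is Gaussian. Dividing its
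characteristic function by that of $\sigma N$, we find that $Z$ is Gaussian as well. In both
cases, $W(h_m)$ is Gaussian for some $h_m\neq0$, and \eqref{Eq:OneGauss} gives (a).
\end{proof}

The implication (a)$\Rightarrow$(b) is the theorem of \cite{Unser}. Table~\ref{Tab} combines
Theorem~\ref{Th:Main} with the results of Section~\ref{Sec:Levy}.

\begin{table}[t]
\centering
\caption{MMSE estimation of a L\'evy-driven process from a design with $\bh\ne0$.}
\label{Tab}
\vspace{1ex}
\begin{tabular}{lccc}
\hline
 & Gaussian & \multicolumn{2}{c}{Non-Gaussian}\\
 & any design & block design & other design\\
\hline
Dimension of the span & $\dim\Vs$ & $\dim\Vs$ & $n(\bh)>\dim\Vs$\\
The estimate is a spline & all $y$ & all $y$ & almost no $y$\\
Spline interpolant is optimal & yes & yes & no\\
Smoothing spline is optimal & yes & no & no\\
One regularizer at two levels & yes & no & no\\
\hline
\end{tabular}
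\end{table}

\begin{remark}[One noise level]
Two levels are needed. At a single level $\sigma_1$, the construction of \cite{Gri11,GM13} works
for every prior. In the notation of the proof of Theorem~\ref{Th:Two}, it amounts to
$R=2R_1\circ\bnu$ and $\lambda_1=\sigma_1^2$. However, repeating each measurement and averaging
halves the noise variance. Thus, even at a fixed $\sigma$, no regularizer yields the MMSE estimator
for both $\bnu$ and the repeated design $(\bnu,\bnu)$, unless $\bnu(G)$ is Gaussian.
\end{remark}

\section{Conclusion}
The equivalence between splines and MMSE estimators has two parts, and they depend on the Gaussian
hypothesis in different ways. The first is a representer theorem. It extends to every L\'evy noise
of finite variance, once linear combinations of the whitened measurement functionals are replaced
by the nonlinear function \eqref{Eq:F}. The second is a variational principle whose regularizer
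does not depend on the noise level. That principle characterizes the Gaussian law: it already
fails at two noise levels for any other distribution of the measurements, whatever the regularizer
and its weights. Our results assume that the measurement noise is Gaussian or absent. Other noise
models are not treated here.

\appendix
\section{Fractional L\'evy Motions and Fractional Splines}
\label{App:Frac}
Let $\Lop=\mathrm D^\alpha$ on $\R$, with $\alpha>\frac12$ and $\alpha-\frac12$ not an integer. The
boundary conditions are $g(0)=\dots=g^{(N_0-1)}(0)=0$, where $N_0=\lfloor\alpha+\frac12\rfloor$.
We take point samples $\nu_m=\delta_{t_m}$ at distinct nonzero locations. By
\cite[Appendix~A]{Unser},
\[
h_m(\tau)=\frac{(t_m-\tau)_+^{\alpha-1}}{\Gamma(\alpha)}
-\sum_{k=1}^{N_0}\frac{t_m^{k-1}}{(k-1)!}\,\frac{(-\tau)_+^{\alpha-k}}{\Gamma(\alpha-k+1)},
\]
where $\Gamma(\cdot)$ is Euler's function. With a Gaussian noise, $G$ is a fractional Brownian
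motion of order $N_0$, and its MMSE estimator is a fractional spline. Now, let $W$ be a
non-Gaussian L\'evy white noise of finite variance. By Theorem~\ref{Th:Main}, no regularizer gives
the MMSE estimator at two noise levels, whatever $\alpha$ and the sampling locations.

For $\alpha=1$, the space $\Vs$ is spanned by the indicators of the intervals between consecutive
points of $\{0,t_1,\dots,t_M\}$, so the design is a block design. Corollary~\ref{Cor:Spline} then
returns the known optimality of piecewise-linear interpolation for L\'evy processes
\cite{AKBU13,ATWU13}.

For $\alpha\ne1$, the function $h_m$ is continuous and nonconstant between $0$ and $t_m$. Indeed,
it equals $(t_m-\tau)^{\alpha-1}/\Gamma(\alpha)$ there if $t_m>0$. If $t_m<0$, it is a combination
of distinct powers of $-\tau$ in which $(-\tau)^{\alpha-1}$ has a nonzero coefficient. Hence,
$n(\bh)=\infty$. The fractional spline interpolant is then not the MMSE interpolator, and the MMSE
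estimates from even one noisy sample span an infinite-dimensional space. Theorem~\ref{Th:Rep}
still gives them explicitly. For $\alpha=2$ and positive $t_m$, for instance, the estimate is the
solution of
\[
\hat g''(\tau)=F_y\big((t_1-\tau)_+,\dots,(t_M-\tau)_+\big),\qquad\hat g(0)=\hat g'(0)=0,
\]
on $\tau>0$. This is the cubic smoothing spline when $F_y$ is the linear function of the Gaussian
case.

\end{document}
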